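\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\PZ}{\mathcal P_{\Z}}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Sf}{\mathbb S}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Hom}{Hom}
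\newcommand{\head}[1]{\par\vspace{8pt}\noindent\textbf{#1}}

\begin{document}

\title{A simplicial groupoid for plethysm over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a decomposition space for Littlewood's plethysm. Its incidence bialgebra, counted by Euler characteristic, is the bialgebra over $\Z$ dual to plethysm of symmetric functions, in a basis containing the Schur coefficients. Over $\Q$ this is the bialgebra that Cebrian obtained from surjections. We also prove that at no prime can the integral form come from a monoidal decomposition space, or from a finite version of our construction in any homogeneous basis of symmetric functions.
\end{abstract}

\section*{Introduction}

Two classical operations go by the name of plethysm. P\'olya's \cite{Polya} acts on power series in $x_1,x_2,\dots$ and describes cycle indices of wreath products. Littlewood's acts on symmetric functions and describes composition of polynomial representations \cite[I.8]{Macdonald}. Reading $x_k$ as the $k$th power sum identifies them over $\Q$. Littlewood's operation has more structure than this identification shows: it preserves the lattice spanned by the Schur functions, and the cone they generate.

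Combinatorial models for P\'olya's operation were found by Joyal \cite{Joyal}, Nava and Rota \cite{NR} and Bergeron \cite{Bergeron}. Cebrian \cite{Cebrian} proved that the bialgebra $\PP$ dual to it is the homotopy cardinality of the incidence bialgebra of a simplicial groupoid $T\mathbf S$ made of surjections. He later used operads to extend this to several families of variables, to variables indexed by a monoid, and to noncommutative versions \cite{Cebrian2}. All these results are over $\Q$, with generators dual to monomials in the variables. On Littlewood's side, Baez, Moeller and Trimble \cite{BMT} categorified the ring of symmetric functions with its plethysm, rather than the dual bialgebra. The decomposition spaces of symmetric and quasisymmetric functions in \cite{GKTcomb,HKS} concern the ordinary comultiplication.

In this paper we carry Cebrian's theorem from $\Q$ to $\Z$, and from power sums to Schur functions. We first describe the bialgebra and the simplicial groupoid.

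\head{Integral plethysm.} Let $\Lambda$ be the ring of symmetric functions over $\Z$, so that $\Lambda\otimes\Q=\Q[x_1,x_2,\dots]$, and let $\Lambda^+$ be its part of positive degree. Plethysm is given by
$$g\circ f=g(f_{(1)},f_{(2)},\dots),\qquad f_{(k)}=f(x_k,x_{2k},\dots).$$
The bialgebra $\PP$ consists of the functions on $\Lambda^+\otimes\Q$ that are polynomials in finitely many coefficients, with
$$\Delta(\psi)(f,g)=\psi(g\circ f),\qquad \epsilon(\psi)=\psi(x_1).$$
The \emph{integral plethystic bialgebra} $\PZ$ consists of those $\psi$ with $\psi(\Lambda^+)\subset\Z$. No smaller bialgebra over $\Z$ contains the Schur coefficients (Proposition \ref{forced}). It has a basis indexed by the Schur-positive functions $h=\sum h_\lambda s_\lambda$, namely
$$N_h\Big(\sum_\lambda f_\lambda s_\lambda\Big)=\prod_\lambda\binom{f_\lambda}{h_\lambda}.$$

\head{The simplicial groupoid $D\Sch$.} Let $\Sch$ be the category of complex Schur functors without constant term, and embeddings. A subfunctor of a composite $G\circ F$ is \emph{full} if it lies in no $G'\circ F'$ with $(G',F')$ strictly smaller than $(G,F)$. The $1$-simplices of $D\Sch$ are Schur functors. Its $2$- and $3$-simplices amount to diagrams of full embeddings
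\[
H_{02}\longrightarrow H_{12}\circ H_{01},\qquad\qquad
\vcenter{\xymatrix{H_{03}\ar[r]\ar[d]&H_{13}\circ H_{01}\ar[d]\\
H_{23}\circ H_{02}\ar[r]&H_{23}\circ H_{12}\circ H_{01}.}}
\]
This \emph{$D$-construction} applies to any \emph{category with supports}, which is roughly a monoidal category of embeddings whose product preserves intersections.

\head{Proposition (cf.\ \ref{decomp}).} \textit{For every category with supports $\C$, the simplicial groupoid $D\C$ is a decomposition space, and joins of subobjects make its incidence coalgebra a bialgebra.}
\vspace{4pt}

For $\Sch$ the sets to be counted are complex varieties. We count them by Euler characteristic, as is customary for Hall algebras \cite{Lusztig,Riedtmann}, and call the result \emph{Euler cardinality}. When the varieties are finite this is the formula of homotopy cardinality.

\head{Main Theorem (cf.\ \ref{main}).} \textit{The Euler cardinality of the incidence bialgebra of $D\Sch$ is isomorphic to $\PZ$ over $\Z$. The Schur functor with character $h$ corresponds to $N_h$.}
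\vspace{4pt}

Tensoring with $\Q$ gives the bialgebra of \cite{Cebrian}. The structure constants are now nonnegative integers, and all the plethysm coefficients $\langle s_\mu\circ s_\lambda,s_\nu\rangle$ are among them.

\head{Finite models.} One would like the same theorem with finite groupoids. The $D$-construction of species comes close: it is locally finite, and its homotopy cardinality contains $\PZ$ as a sub-bialgebra and a direct summand (Proposition \ref{species}). But neither Cebrian's method nor ours can give a finite model on the nose, even after inverting all primes but one.

\head{Theorem (cf.\ \ref{noCULF} and \ref{nogo}).} \textit{Let $p$ be any prime.}
\begin{enumerate}[i)]
\item \textit{No locally finite CULF monoidal decomposition space yields $\PZ\otimes\Z_{(p)}$, however its basis is rescaled.}
\item \textit{Let $\BB$ be any homogeneous basis of $\Lambda^+\otimes\Z_{(p)}$. There is no finite category with supports whose $D$-construction yields $\PP$ with the basis of binomial coefficients in the $\BB$-coordinates.}
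\end{enumerate}

Part i) is elementary. Part ii) says that no rule for plethysm in terms of finite sets, in any homogeneous integral basis, is associative, functorial and compatible with intersections. This holds even if the sets carry extra structure, such as an ordering, that is unique up to isomorphism. The proof uses Ramsey's theorem to force symmetries on such a rule, and then counts fixed points. We do not exclude finite decomposition spaces of other kinds (Remark \ref{scope}).

Section \ref{prelim} fixes conventions, and Sections \ref{D} and \ref{integral} introduce $D\C$ and $\PZ$. The main theorem is proved in Section \ref{proof}. Section \ref{sp} treats species, and Section \ref{obstruction} the obstructions.

\section{Decomposition spaces, incidence bialgebras and Euler cardinality}\label{prelim}

All limits of groupoids are homotopy limits. A simplicial groupoid $X$ is a \emph{decomposition space} \cite[\S3]{GKT1}, or unital $2$-Segal space \cite{DK}, if for all $0\le i\le j\le n$ the square
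\begin{equation}\label{square}
\vcenter{\xymatrix{X_n\ar[r]\ar[d]&X_{j-i}\ar[d]\\ X_{n-j+i+1}\ar[r]&X_1}}
\end{equation}
is a pullback. The top map keeps the vertices $i,\dots,j$. The left map keeps $0,\dots,i,j,\dots,n$, with a repetition if $i=j$. The other two take the edge from $i$ to $j$. The \emph{incidence coalgebra} of $X$ has comultiplication and counit given by the spans
$$X_1\xleftarrow{\;d_1\;}X_2\xrightarrow{(d_2,d_0)}X_1\times X_1,\qquad X_1\xleftarrow{\;s_0\;}X_0\longrightarrow1.$$
In \cite{Cebrian,Cebrian2} the multiplication comes from a CULF monoidal structure $+$ on $X$, so that the basis elements of the homotopy cardinality $\Q_{\pi_0X_1}$ satisfy $\delta_a\delta_b=\delta_{a+b}$. We allow the multiplication and unit to be spans as well (cf.\ \cite{Penney}). We speak of an \emph{incidence bialgebra} when the bialgebra axioms hold up to equivalence of spans. No higher coherence of these equivalences is needed.

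Let $B$ be a groupoid with finite automorphism groups, and put $[b]=\delta_b/|\aut(b)|$. The homotopy cardinality \cite{GKTHLA} of a map $A\to B$ with finite fibres is $\sum_{b\in\pi_0B}|A_b|\,[b]$. In particular $[b]$ is the cardinality of the inclusion of the component of $b$. A span $B\leftarrow M\to B'$ therefore acts by
\begin{equation}\label{card}
[b]\longmapsto\sum_{b'\in\pi_0B'}|M^b_{b'}|\,[b'],
\end{equation}
where $M^b\subset M$ is the preimage of the component of $b$, and $M^b_{b'}$ is its fibre over $b'$.

Automorphism groups do not appear in \eqref{card}. So the formula also makes sense, with $[b]$ a formal symbol, when the fibres $M^b_{b'}$ are sets with the structure of complex varieties and $|\cdot|$ is read as the Euler characteristic $\chi$. This is the \emph{Euler cardinality} of the span. We use three standard facts. First, $\chi$ is additive over finite partitions into locally closed subsets. Second, if all fibres of a morphism $S\to S'$ have Euler characteristic $c$, then $\chi(S)=c\,\chi(S')$ \cite{MacPherson}. Third, $\chi(S)=\chi(S^T)$ for an algebraic action of a torus $T$ \cite{BB}.

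\section{The $D$-construction}\label{D}

A \emph{category with supports} is an essentially small monoidal category $(\C,\circ,I)$ such that
\begin{enumerate}[i)]
\item every arrow is a monomorphism;
\item the subobjects of each $F$ form a lattice $(\Sub(F),\cap,\vee)$ without infinite chains;
\item for $G',G''\subset G$ and $F',F''\subset F$ we have, in $\Sub(G\circ F)$,
$$(G'\circ F')\cap(G''\circ F'')=(G'\cap G'')\circ(F'\cap F'').$$
\end{enumerate}
We may assume that $\circ$ is strict. Composition of arrows is written by juxtaposition, and $\pi_0\C$ is the set of isomorphism classes. By ii), the only subobject of $F$ isomorphic to $F$ is $F$ itself.

Let $H\subset E\circ F\circ E'$. By ii) and iii) there is a least $K\subset F$ with $H\subset E\circ K\circ E'$. It is the \emph{support} of $H$ in $F$, written $\supp_FH$. A subobject $H\subset F_n\circ\dots\circ F_1$ is \emph{full} if $\supp_{F_i}H=F_i$ for all $i$. For $n=1$ this means $H=F_1$, and for $n=0$ every subobject of $I$ is full.

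\begin{lemma}\label{supports}
Let $H\subset F_n\circ\dots\circ F_1$ and $F_i'\subset F_i$.
\begin{enumerate}[i)]
\item $H\subset F'_n\circ\dots\circ F'_1$ if and only if $\supp_{F_i}H\subset F'_i$ for all $i$.
\item In that case the supports of $H$ are the same in both products.
\item If a factor $F_i$ is itself a product $L\circ F\circ L'$, then $\supp_FH=\supp_F(\supp_{F_i}H)$.
\item Taking supports preserves finite joins.
\end{enumerate}
\end{lemma}
\begin{proof}
By axiom iii), $F'_n\circ\dots\circ F'_1$ is the intersection of the products in which only one factor is primed. This gives i), and ii) and iv) follow from it. For iii), both sides are contained in $K\subset F$ exactly when $\supp_{F_i}H\subset L\circ K\circ L'$.
\end{proof}

Given $F_1,\dots,F_n$ and $0\le i\le j\le n$, write $F_{ij}=F_j\circ\dots\circ F_{i+1}$, with $F_{ii}=I$.

\begin{lemma}\label{graft}
The map $H\mapsto(\supp_{F_{ij}}H,H)$ is a bijection from the full subobjects of $F_n\circ\dots\circ F_1$ to the pairs $(K,H)$ with $K$ full in $F_j\circ\dots\circ F_{i+1}$ and $H$ full in $F_n\circ\dots\circ F_{j+1}\circ K\circ F_i\circ\dots\circ F_1$.
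\end{lemma}
\begin{proof}
By Lemma \ref{supports} ii), the second condition says that $K=\supp_{F_{ij}}H$ and that $H$ has full support in each $F_k$ with $k\le i$ or $k>j$. By Lemma \ref{supports} iii), the first then says that $H$ has full support in the remaining factors.
\end{proof}

An \emph{$n$-simplex of $D\C$} consists of objects $H_{ij}$ for $0\le i\le j\le n$ and arrows
$$\gamma_{ijk}\colon H_{ik}\to H_{jk}\circ H_{ij}\quad(i\le j\le k),\qquad \varepsilon_i\colon H_{ii}\to I,$$
such that every $\gamma_{ijk}$ has full image and
$$(\gamma_{jkl}\circ1)\gamma_{ijl}=(1\circ\gamma_{ijk})\gamma_{ikl},\qquad(\varepsilon_j\circ1)\gamma_{ijj}=1=(1\circ\varepsilon_i)\gamma_{iij}.$$
Morphisms are families of isomorphisms commuting with these arrows. Reindexing along monotone maps makes $D\C$ a simplicial groupoid. Without the fullness condition this is a form of the Street--Duskin nerve of a monoidal category \cite{Duskin}.

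\begin{lemma}\label{spine}
The groupoid $D_n\C$ is equivalent to the groupoid of tuples $(F_1,\dots,F_n)$ equipped with a full subobject of $F_n\circ\dots\circ F_1$. In particular $D_1\C\simeq\C^{\simeq}$.
\end{lemma}
\begin{proof}
Given a simplex, put $F_i=H_{i-1,i}$. Iterating $\gamma$, or using $\varepsilon_i$ if $i=j$, embeds $H_{ij}$ in $F_{ij}$, and the equations say that every $\gamma_{ijk}$ becomes an inclusion. By Lemma \ref{graft}, $H_{0n}$ is full in $H_{jn}\circ H_{ij}\circ H_{0i}$. Hence $H_{ij}=\supp_{F_{ij}}H_{0n}$, and $H_{0n}$ is full in $F_n\circ\dots\circ F_1$.

Conversely, given a full $H$, put $H_{ij}=\supp_{F_{ij}}H$. By Lemma \ref{supports}, $H_{ik}$ is a full subobject of $H_{jk}\circ H_{ij}$. The equations hold because all the arrows are inclusions. Finally, a tuple of isomorphisms $F_i\to F_i'$ extends to the simplices if and only if it carries $H$ to $H'$, and then it extends uniquely.
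\end{proof}

Let $W$ be the groupoid of objects $H$ with two subobjects $K,K'$ such that $K\vee K'=H$. The multiplication is the span
$$D_1\C\times D_1\C\xleftarrow{\;(K,K')\;}W\xrightarrow{\;H\;}D_1\C.$$
The unit is given by the groupoid of objects with no proper subobject. This is the familiar rule for multiplying functions that count substructures (see for example \cite{Penaguiao}).

\begin{proposition}\label{decomp}
$D\C$ is a decomposition space, and these spans make its incidence coalgebra a bialgebra.
\end{proposition}
\begin{proof}
By Lemma \ref{spine}, the pullback in \eqref{square} is the groupoid of tuples $(F_1,\dots,F_n)$ with a pair $(K,H)$ as in Lemma \ref{graft}. That lemma shows that the comparison map from $D_n\C$ is an equivalence.

Both bracketings of a triple product are given by the groupoid of objects written as a join of three subobjects. The unit law holds because the least subobject is neutral for $\vee$.

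Multiplication followed by comultiplication is given by the groupoid of pairs $(G,F)$ with $K,K'\subset G\circ F$ such that $K\vee K'$ is full. Take the supports of $K$ and of $K'$. By Lemma \ref{supports}, the data are equivalent to decompositions $G=G'\vee G''$ and $F=F'\vee F''$ together with full subobjects $K\subset G'\circ F'$ and $K'\subset G''\circ F''$. This is the span that first comultiplies both factors and then multiplies. The same argument, with no subobjects in place of $K,K'$ or no factors in place of $G,F$, gives the axioms for the unit and counit.
\end{proof}

Let us record the fibres of these spans. Write
\begin{itemize}
\item $\Gr(H,F)$ for the set of subobjects of $F$ isomorphic to $H$;
\item $Z(H;G,F)\subset\Gr(H,G\circ F)$ for the subset of full subobjects;
\item $W(H;K,K')\subset\Gr(K,H)\times\Gr(K',H)$ for the set of pairs with join $H$.
\end{itemize}
With sums over $\pi_0\C$, formula \eqref{card} becomes
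\begin{equation}\label{constants}
\begin{gathered}
\Delta[H]=\sum_{F,G}|Z(H;G,F)|\,[F]\otimes[G],\qquad\epsilon[H]=|\Gr(H,I)|,\\
[K]\cdot[K']=\sum_H|W(H;K,K')|\,[H].
\end{gathered}
\end{equation}
Sorting subobjects by their supports, and pairs by their join, gives bijections
\begin{align}
\Gr(H,G\circ F)&=\coprod_{G'\subset G,\;F'\subset F}Z(H;G',F'),\label{sortZ}\\
\Gr(K,F)\times\Gr(K',F)&=\coprod_{H\subset F}W(H;K,K').\label{sortW}
\end{align}

Our main example is the category $\Sch$. Its objects are the endofunctors of finite-dimensional complex vector spaces that are isomorphic to finite sums of Schur functors $\Sf_\lambda$ with $\lambda\neq\emptyset$. Its arrows are the injective natural transformations. We use the following facts from \cite[I, Appendix A]{Macdonald}. The objects are closed under composition. Each decomposes canonically as
$$F=\bigoplus_\lambda M_\lambda(F)\otimes\Sf_\lambda,\qquad M_\lambda(F)=\Hom(\Sf_\lambda,F),$$
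and natural transformations are families of linear maps between the multiplicity spaces $M_\lambda$. The character $\ch F=\sum\dim M_\lambda(F)\,s_\lambda$ satisfies $\ch(G\circ F)=\ch G\circ\ch F$.

\begin{lemma}
Under composition, $\Sch$ is a category with supports.
\end{lemma}
\begin{proof}
Injections of vector spaces split, so composition of functors preserves injective transformations. Axioms i) and ii) are clear. For iii), choose commuting idempotents $e',e''$ of $F$ with images $F',F''$, and likewise $d',d''$ for $G$. Then $d'\circ e'$ and $d''\circ e''$ are commuting idempotents of $G\circ F$. The intersection of their images is the image of their product $(d'd'')\circ(e'e'')$.
\end{proof}

\section{Integral plethystic bialgebra}\label{integral}

For a set $J$, let $\N J\subset\Z J$ be the free commutative monoid and group on $J$, ordered coordinatewise. For $h\in\N J$ put $N_h(f)=\prod_j\binom{f_j}{h_j}$. Polynomials always involve finitely many coordinates. We recall Newton's expansion (cf.\ \cite{CC}).

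\begin{lemma}\label{newton}
Every function $\psi\colon\N J\to\Q$ has a unique, possibly infinite, expansion $\sum_hc_hN_h$, and $c_h$ is an integer combination of the values $\psi(f)$ with $f\le h$. If $\psi$ is a polynomial, the expansion is finite and is an identity of polynomials. Hence the $N_h$ are a $\Z$-basis of the integer-valued polynomials on $\Z J$.
\end{lemma}
\begin{proof}
On $\N J$ we have $N_h(f)=0$ unless $h\le f$, and $N_h(h)=1$. So the equations for the $c_h$ are unitriangular. The $N_h$ are integer-valued and form a $\Q$-basis of the polynomial ring, which gives the other claims.
\end{proof}

Take for $J$ the set of Schur functions, or any homogeneous basis of $\Lambda^+$. Then the $N_h$ are a basis of $\PZ$, and $\PZ\otimes\Q=\PP$. Since $\Lambda^+$ is closed under plethysm, $\Delta(N_h)$ is integer-valued on $\Lambda^+\times\Lambda^+$, and so lies in $\PZ\otimes\PZ$. Thus $\PZ$ is a bialgebra over $\Z$.

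Write $S_\lambda=N_{s_\lambda}$ for the function that extracts the coefficient of $s_\lambda$. The next result shows that the binomial coefficients cannot be avoided.

\begin{proposition}\label{forced}
Let $R\subset\PZ$ be a subring that contains all the $S_\lambda$ and satisfies $\Delta(R)\subset R\otimes R$. Then $R=\PZ$.
\end{proposition}
\begin{proof}
Write symmetric functions in variables $y_1,y_2,\dots$, and let $c_\alpha(f)$ be the coefficient of $y^\alpha$ in $f$. It is an integer combination of the $S_\lambda$, so $c_\alpha\in R$. Evaluating the second factor of $\Delta(c_{m\alpha})$ at the elementary symmetric function $e_m$ shows that $f\mapsto c_{m\alpha}(e_m\circ f)$ lies in $R$. Now
$$\sum_mt^m\,e_m\circ f=\prod_\beta(1+ty^\beta)^{c_\beta(f)}.$$
So this function is $\binom{c_\alpha}{m}$ plus a finite sum of products of binomials $\binom{c_\beta}{k}$ with $k<m$. By induction on $m$, all $\binom{c_\alpha}{m}$ lie in $R$. They generate $\PZ$, by Lemma \ref{newton} applied to the monomial basis.
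\end{proof}

\begin{remark}
The generators $A_\lambda$ of \cite{Cebrian} are integer multiples of the scalar products with monomials in the $x_k$. So the basis $\delta_a$ of $T\mathbf S$ spans a subring of $\PZ$. This subring already misses $S_{(2)}=\frac12(A_{(2,0,\dots)}+A_{(0,1,0,\dots)})$.
\end{remark}

\section{Main Theorem}\label{proof}

\begin{theorem}\label{main}
For $\C=\Sch$ the sets in \eqref{constants} are complex varieties. Their Euler characteristics are nonnegative, and in each sum only finitely many are nonzero. The map $[H]\mapsto N_{\ch H}$ is an isomorphism of bialgebras over $\Z$ from the Euler cardinality of the incidence bialgebra of $D\Sch$ to $\PZ$.
\end{theorem}
\begin{proof}
We first identify the bases. We then compare the two operations, and finally prove positivity.

\head{The bases.} A subobject of $F$ is a choice of subspace in each $M_\lambda(F)$. So $\Gr(H,F)$ is a product of Grassmannians, homogeneous under $\aut(F)$. The Grassmannian of $k$-planes in $\mathbb C^m$ has Euler characteristic $\binom mk$, hence
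\begin{equation}\label{chiGr}
\chi(\Gr(H,F))=N_{\ch H}(\ch F).
\end{equation}
The character is a bijection from $\pi_0\Sch$ to the Schur-positive functions. Thus $[H]\mapsto N_{\ch H}$ takes a basis to a basis. It sends the unit $[0]$ to $1$. It preserves the counit by \eqref{chiGr}, since $\ch I=x_1$.

\head{The multiplication.} The pairs in $\Gr(K,F)\times\Gr(K',F)$ whose sum is isomorphic to a given $H$ are defined by rank conditions. They form a locally closed subset, on which the sum is a morphism to $\Gr(H,F)$. Its fibres are isomorphic to $W(H;K,K')$, which is open in $\Gr(K,H)\times\Gr(K',H)$. Taking Euler characteristics in \eqref{sortW} gives
$$N_{\ch K}\,N_{\ch K'}=\sum_H\chi(W(H;K,K'))\,N_{\ch H}$$
at every Schur-positive point. The left side is a polynomial. By Lemma \ref{newton} the sum is finite and the identity holds in $\PZ$.

\head{The comultiplication.} Fix $H,G,F$. For isomorphism classes $G_0,F_0$ of subobjects of $G,F$, consider
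$$R(G_0,F_0)=\{(G',F',H')\mid H'\subset G'\circ F'\}\subset\Gr(G_0,G)\times\Gr(F_0,F)\times\Gr(H,G\circ F).$$
The group $\aut(G)\times\aut(F)$ acts algebraically on the multiplicity spaces of $G\circ F$. The map $(G',F')\mapsto G'\circ F'$ is equivariant and its source is homogeneous, so it is a morphism of varieties. Hence $R(G_0,F_0)$ is projective, and its image in $\Gr(H,G\circ F)$ is closed.

Remove from this image the images of all $R(G_1,F_1)$ with $(\ch G_1,\ch F_1)<(\ch G_0,\ch F_0)$. What remains is a locally closed set $U(G_0,F_0)$, consisting of the $H'$ whose supports are isomorphic to $G_0$ and $F_0$. These finitely many sets partition $\Gr(H,G\circ F)$. In particular $Z(H;G,F)=U(G,F)$ is open.

The preimage of $U(G_0,F_0)$ in $R(G_0,F_0)$ maps bijectively onto it, because $G'$ and $F'$ must be the supports of $H'$. The same preimage maps to $\Gr(G_0,G)\times\Gr(F_0,F)$ with fibres $Z(H;G',F')\cong Z(H;G_0,F_0)$. Together with \eqref{chiGr} this gives
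$$N_{\ch H}(\ch G\circ\ch F)=\sum_{F_0,G_0}\chi(Z(H;G_0,F_0))\,N_{\ch F_0}(\ch F)\,N_{\ch G_0}(\ch G).$$
The left side is the value of the polynomial $\Delta(N_{\ch H})$ at $(\ch F,\ch G)$. By Lemma \ref{newton}, only finitely many coefficients are nonzero, and
$$\Delta(N_{\ch H})=\sum_{F_0,G_0}\chi(Z(H;G_0,F_0))\,N_{\ch F_0}\otimes N_{\ch G_0}.$$
This is the comultiplication of \eqref{constants}.

\head{Positivity.} Decompose $G$ and $F$ into simple summands, and let $T$ be the torus that rescales them. A $T$-fixed subobject of $G\circ F$ is a choice of subspace in each weight space of each $M_\nu(G\circ F)$. Its supports are $T$-fixed, so they are sums $G',F'$ of some of the chosen summands. For such sums, $G'\circ F'$ consists of the weight spaces whose weights involve only summands of $G'$ and $F'$. So fullness of a fixed subobject depends only on which of the chosen subspaces are nonzero. Therefore $Z(H;G,F)^T$ is a disjoint union of products of Grassmannians, and $\chi(Z(H;G,F))\ge0$. A maximal torus of $\aut(H)$ has finitely many fixed points on $W(H;K,K')$, so $\chi(W(H;K,K'))\ge0$ too.
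\end{proof}

\begin{remark}
If $G$ and $F$ are simple, every nonzero subobject of $G\circ F$ is full. So $Z(\Sf_\nu;\Sf_\mu,\Sf_\lambda)$ is the projective space of $M_\nu(\Sf_\mu\circ\Sf_\lambda)$, and the coefficient of $[\Sf_\lambda]\otimes[\Sf_\mu]$ in $\Delta[\Sf_\nu]$ is $\langle s_\mu\circ s_\lambda,s_\nu\rangle$.

The first complete example is
$$\Delta[\Sf_2]=[\Sf_2]\otimes[I]+[I]\otimes[\Sf_2]+[I^{\oplus2}]\otimes[\Sf_2]+[I^{\oplus2}]\otimes[\Sf_{11}].$$
Here $Z(\Sf_2;\Sf_2,I^{\oplus n})$ is the variety of nondegenerate quadratic forms in $n$ variables up to scale. Its Euler characteristic is $1$ for $n=1,2$ and $0$ for $n\ge3$. Infinitely many fibres are thus nonempty, and the sum is finite only after taking $\chi$.
\end{remark}

\section{Species, cycle indices and $\PZ$}\label{sp}

Let $\Sp$ be the category whose objects are the species \cite{Joyal} with finitely many unlabelled structures and none on the empty set, and whose arrows are the injective maps. It is monoidal under substitution. Each object is uniquely a finite sum of molecular species, and its subobjects are the partial sums. So $\pi_0\Sp=\N\mathfrak M$, where $\mathfrak M$ is the set of nonconstant molecular species.

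A structure of $G\circ F$ consists of a partition, an $F$-structure on each block, and a $G$-structure on the set of blocks. It lies in $G'\circ F'$ exactly when all these structures lie in $F'$ and $G'$. Hence $\Sp$ is a category with supports.

\begin{proposition}\label{species}
The decomposition space $D\Sp$ is locally finite. In its homotopy cardinality, the $\Z$-span of the $[H]$ is a bialgebra, isomorphic as a ring to the integer-valued polynomials on $\Z\mathfrak M$. The cycle index embeds $\PZ$ in it as a sub-bialgebra which is a retract as a ring.
\end{proposition}
\begin{proof}
Automorphism groups are finite, and $D_0\Sp$ has two components. If $H\subset G\circ F$ is full, every molecular summand of $G$ or $F$ occurs in one of the finitely many unlabelled structures of $H$. This bounds the number and the degrees of these summands in terms of $H$. So $s_0$ and $d_1$ have finite fibres, which is local finiteness \cite{GKT2}.

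We have $|\Gr(H,F)|=N_H(F)$. Counting in \eqref{sortW} shows that $[H]\mapsto N_H$ is a ring isomorphism. Counting in \eqref{sortZ} shows that it turns $\Delta$ into the dual of substitution. The counit is evaluation at the unit species.

The cycle index is an additive map $\ch\colon\Z\mathfrak M\to\Lambda^+$ which preserves degrees and takes substitution to plethysm \cite{Joyal}. Each degree contains finitely many molecular species, so precomposition with $\ch$ is a bialgebra map out of $\PZ$. An additive section of $\ch$ sends each product of complete symmetric functions to the corresponding product of species of sets. Precomposition with this section is a ring retraction.
\end{proof}

The polynomial extension of substitution to $\Z\mathfrak M$ that appears here is the substitution of virtual species studied by Yeh \cite{Yeh}. The inclusion of $\PZ$ is strict, since in degree $3$ there are four molecular species and three partitions.

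\section{Obstructions to finite models}\label{obstruction}

Fix a prime $p$. We begin with models of the kind used in \cite{Cebrian,Cebrian2}.

\begin{proposition}\label{noCULF}
Let $X$ be a locally finite CULF monoidal decomposition space. Under no algebra isomorphism $\Q_{\pi_0X_1}\cong\PP$ do scalar multiples $u_a$ of the $\delta_a$ form a basis of $\PZ\otimes\Z_{(p)}$.
\end{proposition}
\begin{proof}
By Fermat's little theorem, $u^p-u$ is divisible by $p$ for every $u\in\PZ\otimes\Z_{(p)}$. On the other hand $u_a^p$ is a multiple of a single $u_b$. If $b\ne a$, the coefficient of $u_a$ in $u_a^p-u_a$ is $-1$. So $b=a$, which forces the polynomial $u_a$ to be constant. This cannot hold for all $a$.
\end{proof}

Call a category with supports \emph{finite} if all $\Sub(F)$ and $\aut(F)$ are finite, as they are for $\Sp$. The constants \eqref{constants} then count finite sets, and they are those given by homotopy cardinality.

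\begin{theorem}\label{nogo}
Let $\BB$ be a homogeneous basis of $\Lambda^+\otimes\Z_{(p)}$. There is no finite category with supports $\C$ admitting a bijection $\ch\colon\pi_0\C\to\N\BB$ under which the constants \eqref{constants} are those of $\PP$ in the basis $(N_h)_{h\in\N\BB}$.
\end{theorem}

For the rest of the section suppose that $\C$ and $\ch$ exist. We first show that the objects of $\C$ are coloured sets with extra structure. Call $u\subset F$ an \emph{atom} if $\ch u\in\BB$, and call $\ch u$ its \emph{colour}. Let $\At F$ be the set of atoms of $F$. The \emph{total colour} of a set of atoms is the sum of their colours; it vanishes only for the empty set.

For $g$ homogeneous of degree $d$, let $\dim g$ be $d!$ times the coefficient of $x_1^d$ in $g$. This is an integer on $\Lambda$, and it equals $1$ on the complete symmetric function. So in each degree some element of $\BB$ has $\dim$ a unit of $\Z_{(p)}$. The \emph{length} of a monomial $x_{k_1}\cdots x_{k_r}$ is $r$.

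\begin{lemma}\label{atoms}
\begin{enumerate}[i)]
\item The map $K\mapsto\At K$ identifies $\Sub(F)$ with the lattice of subsets of $\At F$, and $\ch K$ is the total colour of $\At K$.
\item We have $\ch(G\circ F)=\ch G\circ\ch F$ and $x_1\in\BB$.
\item The support in $G$ of an atom of $G\circ F$ is an atom.
\item Let $\ch G$ be homogeneous of degree $d$. The support in $F$ of an atom of $G\circ F$ has between $1$ and $d$ atoms. If $S\subset\At F$ has $d$ elements, the atoms with support $S$ have total colour $\dim(\ch G)\prod_{s\in S}\ch s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h=\ch H$ and $f=\ch F$. The number $|\Gr(H,F)|=|W(F;H,F)|$ is the coefficient of $N_f$ in $N_hN_f$. On $\N\BB$ this product vanishes except at points $\ge f$. By Lemma \ref{newton} it involves only $N_g$ with $g\ge f$. Evaluating at $f$ gives
\begin{equation}\label{count}
|\Gr(H,F)|=N_h(f).
\end{equation}

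i) The case $h\in\BB$ of \eqref{count} gives the total colour. Also by \eqref{count}, $K\subset K'$ implies $\ch K\le\ch K'$, with equality only if $K=K'$. If $\At K\subset\At K'$, then $K\cap K'$ has the same atoms as $K$, and so equals $K$. Thus $K\mapsto\At K$ is an order embedding. It is onto because $\sum_hN_h(f)=2^{|\At F|}$.

ii) By \eqref{sortZ} and \eqref{count}, $N_h(\ch(G\circ F))=\Delta(N_h)(\ch F,\ch G)$ for all $h$, which is the first claim. Likewise the counit gives $\ch I=x_1$. So the element of degree one of $\BB$ is $x_1/k$ for a positive integer $k$. Its plethystic square $x_1/k^2$ lies in $\N\BB$, so $k=1$.

iii) The subobjects $u\circ F$, for $u\in\At G$, are pairwise disjoint, since $0\circ\ch F=0$. Their characters add up to $\ch(G\circ F)$, so together they contain every atom.

iv) Let $S$ be any subset of $\At F$. The atoms with support contained in $S$ have total colour $\ch G\circ\sum_{s\in S}\ch s$. A monomial of length $r$ in $\ch G$ contributes a sum indexed by the maps $\{1,\dots,r\}\to S$. By inclusion--exclusion, support exactly $S$ corresponds to the surjective maps. Finally $1\le r\le d$, and $r=d$ only for $x_1^d$.
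\end{proof}

We now identify subobjects with sets of atoms. By Lemma \ref{supports}, supports in a triple product can be computed in stages, one atom at a time. Automorphisms of a factor act on the atoms of a product, compatibly with colours and supports. If all atoms of $A$ have colour $x_1$, then supports identify $\At(A\circ F)$ with $\At A\times\At F$, and $(a,u)$ has the colour of $u$.

So far the objects might be rigid. To produce automorphisms we use two consequences of Ramsey's theorem \cite{GRS}. The first adapts the chaining argument for monomorphic relations (cf.\ \cite{Frasnay}). Write $\underline m=\{1<\dots<m\}$.

\begin{lemma}\label{frames}
For each $c\in\BB$ there is a functor $O^c$ to $\C$ from the category of the sets $\underline m$ and increasing injections, such that $O^c(\underline m)$ has atom set $\underline m$, all of colour $c$, and $O^c(f)$ acts on atoms by $f$.
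\end{lemma}
\begin{proof}
Choose objects $P_m$ with $\ch P_m=mc$. Fix $r$, take $M$ large, and order $\At P_M$ linearly. For each $S\subset\At P_M$ with $|S|\le r$, choose an arrow $j_S\colon P_{|S|}\to P_M$ with image $S$. For $S'\subset S$ there is a unique arrow $u_{S'S}$ with $j_{S'}=j_Su_{S'S}$, and these arrows compose correctly.

Identify $S$ with $\underline m$ by its order. Label $S$ by the bijection $\At P_m\to\underline m$ induced by $j_S$, together with the family $(u_{S'S})_{S'\subset\underline m}$. Hom-sets are finite, so the number of labels is bounded independently of $M$. By Ramsey's theorem there is a set of $r$ atoms on whose subsets the label depends only on the size. This defines the functor for $m\le r$, with values $P_m$. For each $r$ there are finitely many such truncated functors, so K\"onig's lemma gives one defined for all $m$.
\end{proof}

\begin{lemma}\label{grid}
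Given $r$, let $M$ be large and let $\prec$ be a linear order on $\underline M\times\underline M$. There are subsets $P,Q\subset\underline M$ of size $r$ such that one coordinate \emph{decides} $\prec$ on $P\times Q$: for points differing in both coordinates, their order under $\prec$ depends only on their order in that coordinate.
\end{lemma}
\begin{proof}
Label $(\{u<u'\},\{v<v'\})$ by the truth values of $(u,v)\prec(u',v')$ and $(u,v')\prec(u',v)$. By the product Ramsey theorem, both are constant on some $P\times Q$. If they agree, the first coordinate decides. Otherwise the second does.
\end{proof}

Put $O=O^{x_1}$. A \emph{frame} on an object whose atoms all have colour $c$ is an isomorphism with some $O^c(\underline m)$. Frames exist because $\ch$ is injective, and a frame orders the atoms. Two tuples of distinct atoms are \emph{alike} if an isomorphism between the subobjects they span carries one tuple to the other. Any arrow takes a tuple to a tuple alike to it. The \emph{pattern} of a tuple in an ordered set records the equalities and inequalities among its entries. In framed objects of one colour, tuples of distinct atoms with the same pattern are alike.

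Let $L$ and $H$ be framed, of colours $c$ and $x_1$, and let $\eta$ be a full atom of $O^c(\underline1)\circ O(\underline2)$. An atom $l$ of $L$ and a two-element set $\{h,h'\}\subset\At H$ determine an arrow $O^c(\underline1)\circ O(\underline2)\to L\circ H$. Write $\eta(l;h,h')$ for the image of $\eta$, omitting $l$ if $L$ has only one atom. Every atom with supports $l$ and $\{h,h'\}$ has this form for some $\eta$. Functoriality of $O^c$ and $O$ gives the following.
\begin{itemize}
\item[$(*)$] The likeness class of a tuple of distinct atoms $(\eta(l_i;h_i,h_i'))_{i\le n}$ depends only on $\eta$ and on the patterns of $(l_1,\dots,l_n)$ and $(h_1,h_1',\dots,h_n,h_n')$.
\end{itemize}

\begin{proposition}\label{symmetry}
There is $\kappa\in\BB$ such that, for every $n$, the automorphisms of the object with $n$ atoms of colour $\kappa$ induce all permutations of its atoms.
\end{proposition}
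\begin{proof}
Choose $e\in\BB$ of degree $2$ with $\dim e\ne0$, and put $K=O^e(\underline1)$. By Lemma \ref{atoms} iv) there is a full atom $\xi$ of $K\circ O(\underline2)$. Let $\kappa$ be its colour, and fix $n$. We shall compare the two bracketings of a product $K\circ A\circ B$.

\head{A dominant variable.} For $H$ framed of colour $x_1$, consider tuples $(\xi(h_i,h_i'))_{i\le n}$ in which the $2n$ arguments are distinct and $h_i<h'_j$ for all $i,j$. We claim that their likeness class depends only on the pattern of $(h_i)$, or else depends only on the pattern of $(h'_i)$. We then call the lower, respectively upper, variable \emph{dominant}.

To see this, frame the subobject of $K\circ O(\underline{2M})$ spanned by the atoms $\xi(u,M+v)$ with $u,v\in\underline M$. This gives a linear order on $\underline M\times\underline M$ whose patterns determine likeness. By Lemma \ref{grid} the claim holds for tuples taken from some $n\times n$ subgrid. By $(*)$ it holds for all tuples.

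\head{A family of atoms.} Let $A=B=O(\underline M)$, with $M$ large. Frame $A\circ B$, obtaining an order $\prec$ on $\At A\times\At B$. Frame also each one-coloured part of $K\circ A$. Choose a large subgrid on which one coordinate decides $\prec$. Split its sides into lower and upper halves $A_1,A_2$ and $B_1,B_2$. Then $A_1\times B_1$ lies entirely on one side of $A_2\times B_2$ for $\prec$. Exchanging the indices $1$ and $2$ if necessary, we may assume that it lies on the side of the dominant variable.

For $a_j\in A_j$ and $b_j\in B_j$, consider the atom
$$w(a_1,a_2,b_1,b_2)=\xi\big((a_1,b_1),(a_2,b_2)\big)$$
of $K\circ(A\circ B)$. Its support in $B$ is $\{b_1,b_2\}$. Its support in $K\circ A$ is an atom with support $\{a_1,a_2\}$ in $A$. So in $(K\circ A)\circ B$ it has the form
\begin{equation}\label{rebracket}
w(a_1,a_2,b_1,b_2)=\eta\big(\zeta(a_1,a_2);b_1,b_2\big).
\end{equation}
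The number of possible pairs $(\zeta,\eta)$ is finite and independent of $M$. By the product Ramsey theorem we may shrink $A_1,A_2,B_1,B_2$ to sets of size $n$ on which $\zeta$ and $\eta$ are constant.

\head{The comparison.} Put $k=1$ if the $A$-coordinate decides $\prec$, and $k=2$ otherwise. Call a tuple $(w(a_1^i,a_2^i,b_1^i,b_2^i))_{i\le n}$ \emph{admissible} if the pairs $(a_1^i,a_2^i)$ are distinct, the $b_k^i$ are distinct, and the $b_{3-k}^i$ are all equal. By \eqref{rebracket} and $(*)$, its likeness class is a function $\Phi(\rho,\pi)$ of the pattern $\rho$ of $(\zeta(a_1^i,a_2^i))_i$ and the pattern $\pi$ of $(b_k^i)_i$. Write $h_i=(a_1^i,b_1^i)$, which is the dominant variable, and $h_i'=(a_2^i,b_2^i)$.

First take the $a_1^i$ distinct and the $a_2^i$ distinct. Every $\rho$ arises in this way. Keep them fixed and vary $\pi$. The pattern of $(h_i)$ does not change: for $k=1$ because the $A$-coordinate decides, and for $k=2$ because the $h_i$ do not move. By dominance, $\Phi$ is independent of $\pi$.

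Next fix the $b$'s, take the $a_1^i$ all equal, and permute the distinct $a_2^i$. Every $\rho$ arises in this way too. If $k=1$, the $h_i$ are distinct and do not move, and the $h_i'$ are distinct. By dominance the class does not change. If $k=2$, the $h_i$ are all equal, and the pattern of $(h_i')$ does not change because the $B$-coordinate decides. By $(*)$ for $\xi$ the class does not change. So $\Phi$ is independent of $\rho$.

Hence all admissible tuples are alike. Every permutation of an admissible tuple is admissible, and so is induced by an automorphism of the subobject that the tuple spans.
\end{proof}

The last step counts fixed points. The idea comes from the marks of Burnside rings, whose power operations are known not to satisfy all the $\lambda$-ring identities (cf.\ \cite{MW}).

\begin{proof}[Proof of Theorem \ref{nogo}]
Let $B$ have $p^2$ atoms of colour $\kappa$, arranged in rows $R_1,\dots,R_p$ of size $p$. Let $V\cong(\Z/p)^p$ be the permutation group generated by one $p$-cycle on each row. By Proposition \ref{symmetry}, a Sylow $p$-subgroup $\Gamma$ of the preimage of $V$ in $\aut(B)$ maps onto $V$.

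For $\ch T$ homogeneous of degree $p^2$, let $\varphi(T)$ be the total colour of the $\Gamma$-fixed atoms of $T\circ B$ whose support in $B$ is all of $B$. By Lemma \ref{atoms} iii), this is the sum of the $\varphi(u)$ over $u\in\At T$, and $\varphi(u)$ depends only on the colour of $u$. So $\varphi(T)=\varphi(\ch T)$ for a $\Q$-linear map $\varphi$ defined on symmetric functions of degree $p^2$.

Fix an object $E$ whose character $e$ lies in $\BB$, has degree $p$, and is such that $m=\dim e$ is a unit of $\Z_{(p)}$. We show that $\varphi(e^p)$ is both zero and nonzero.

\head{Monomials of length greater than $p$.} Let $A$ have $n$ atoms of colour $x_1$. Consider an atom of $T\circ A\circ B$ counted by $\varphi(T\circ A)$. Its support in $A\circ B$ has at most $p^2$ atoms and projects onto $\At B$, so it is the graph of a map $\At B\to\At A$. This map is $\Gamma$-invariant, hence constant on rows. There are $n^p$ such maps. By Lemma \ref{atoms} iv), the number of atoms supported on each graph is independent of $n$. So the coordinates of $\varphi(T\circ A)$ are bounded by a constant times $n^p$.

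On the other hand, $\ch(T\circ A)=\sum_rn^rt_r$, where $t_r$ is the part of $\ch T$ of length $r$. Hence $\varphi(t_r)=0$ for $r>p$. The $\ch T$ span the symmetric functions of degree $p^2$, so $\varphi$ kills every monomial of length greater than $p$.

\head{The monomial $x_p^p$.} Now let $A$ have $p$ atoms of colour $x_1$. Let $F\subset E\circ A$ consist of the atoms with support $A$, so that $\ch F=mx_1^p$. Choose $G$ with $\ch G\in\BB$ of degree $p$ such that the coefficient $c$ of $x_p$ in $\ch G$ is nonzero. Then $\ch(G\circ F)$ is $cm\,x_p^p$ plus monomials of length greater than $p$.

Suppose that some atom is counted by $\varphi(G\circ F)$. Its support in $F\circ B$ has at most $p$ atoms, each supported on at most $p$ atoms of $B$. These supports cover $B$, so they form a $V$-invariant partition into $p$ blocks of size $p$. If a block met $R_i$ and another row, the cycle on $R_i$ would fix a point of the block and hence stabilise it. The block would then strictly contain $R_i$, which is impossible. So the blocks are the rows, and the atom $v$ of $F\circ B$ that corresponds to $R_1$ is fixed by $\Gamma$.

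As an atom of $E\circ A\circ B$, this $v$ has supports $A$ and $R_1$ in the last two factors. Its support in $A\circ B$ has at most $p$ atoms, so it is the graph of a bijection $R_1\to\At A$. Such a graph is not invariant under the cycle on $R_1$. Hence no atom is counted, $\varphi(G\circ F)=0$, and $\varphi(x_p^p)=0$.

Every monomial of $e^p$ other than $x_p^p$ has length greater than $p$. Therefore $\varphi(e^p)=0$.

\head{A fixed atom.} Let $F$ now have $p$ atoms $u_1,\dots,u_p$ of colour $e$. Let $T\subset E\circ F$ consist of the atoms with support $F$, so that $\ch T=me^p$. Let $Y_i$ be the set of atoms of $F\circ B$ with supports $u_i$ and $R_i$. It is $\Gamma$-stable and has total colour $m\kappa^p$.

Let $\Omega$ be the set of atoms of $E\circ F\circ B$ whose support in $F\circ B$ consists of one atom from each $Y_i$. It is a $\Gamma$-stable set of atoms of $T\circ B$, all with full support in $B$. By Lemma \ref{atoms} iv), its total colour is
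$$m\,(m\kappa^p)^p=m^{p+1}\kappa^{p^2}.$$
The ring $\Lambda/p\Lambda$ is a polynomial ring over $\mathbb F_p$, and the basis element $\kappa$ is nonzero in it. So this total colour is nonzero modulo $p$, and some colour occurs in $\Omega$ a number of times prime to $p$. The $p$-group $\Gamma$ fixes an atom of that colour. Thus $m\,\varphi(e^p)=\varphi(T)\ne0$, a contradiction.
\end{proof}

\begin{remark}\label{scope}
Theorem \ref{nogo} concerns rules for plethysm that are functorial and associative. It does not bear on whether individual plethysm coefficients have a combinatorial interpretation; for an obstruction of a different, polyhedral, nature see \cite{KM}. It also leaves open whether the coalgebra $\PZ$ is the homotopy cardinality of a locally finite decomposition space that is not of the form $D\C$, or of one whose basis does not come from a homogeneous basis of symmetric functions.
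\end{remark}

\end{document}
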